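\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{definition}{\sc Definition}
\newtheorem{assumption}{\sc Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\sc Quitting Rights in Partnership Dissolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can co-owners reallocate an asset efficiently if each may walk away after seeing the terms? Cramton, Gibbons and Klemperer proved that dispersed ownership permits efficient dissolution when partners commit to a mechanism in advance. I give a necessary and sufficient condition for efficient dissolution, with no expected deficit, when they do not commit. Two partners can neither attain nor approach efficiency, whatever their shares and value distributions. With three or more partners the answer depends on the distribution; under uniform values, five partners are necessary and sufficient. Large symmetric partnerships with equal shares and regular densities can be dissolved efficiently with an exactly balanced budget, by quoting each seller her own price.
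\end{abstract}

{\sc keywords}: Partnership dissolution, quitting rights, mediation, property rights

{\sc jel classification}: C78, D23, D82

\section{Introduction}

Joint ownership usually ends in a negotiation. Divorcing spouses decide who keeps the house, heirs decide who keeps the farm, and founders decide who buys out whom. The parties may hire a mediator, but a mediator only makes proposals, and nobody is bound until she has read the terms and signed. The theory of efficient dissolution assumes more commitment than this. Cramton, Gibbons and Klemperer (1987), henceforth CGK, showed that equal partners with independent and identically distributed values can always dissolve efficiently, in contrast to the buyer and seller of Myerson and Satterthwaite (1983). Their partners, however, accept the outcome before they know it. Galavotti, Muto and Oyama (2011) showed that the outcome can also be made acceptable ex post to partners who report truthfully. A right to quit is stronger still, because a partner can lie and then leave if the lie turns out badly (Compte and Jehiel, 2007, 2009). To my knowledge, it has remained open whether efficient dissolution survives this right under private values.

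This paper answers the question. The environment is that of CGK, except that the partners' distributions may differ. Partners report their values to a mediator, the mediator proposes shares and payments, and each partner signs or keeps what she has. I call a mechanism \emph{veto-proof} if nobody gains from any combination of misreporting and quitting. I call a partnership \emph{dissolvable} if some veto-proof mechanism gives the asset to the partner who values it most and runs no deficit in expectation.

My first result, Theorem~\ref{thm:criterion}, is an explicit necessary and sufficient condition for dissolvability. It covers any number of partners, any shares, and any continuous distributions with a common interval support. When the condition fails, efficiency cannot even be approximated. My second result, Theorem~\ref{thm:two}, is that the condition always fails for two partners. Thus the Myerson--Satterthwaite impossibility extends to every ownership structure once both parties can refuse the final terms.

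I then turn to partners whose values are identically distributed. Together with Theorem~\ref{thm:two}, Propositions~\ref{prop:depends}--\ref{prop:large} sort partnerships by size:
\begin{itemize}
\item[I.] Two partners cannot dissolve efficiently.
\item[II.] For each $n\geq3$, equal shares are dissolvable under some distributions, and no shares are dissolvable under others. Under the uniform distribution, some shares are dissolvable if and only if $n\geq5$.
\item[III.] If the density is bounded above and away from zero, every sufficiently large equal-share partnership is dissolvable with payments that sum to zero at every profile.
\end{itemize}

An example conveys the main idea. Two partners own half of the asset each and have values uniform on $[0,1]$. In any efficient and incentive compatible mechanism, partner $i$ with value $\theta$ expects to gain $u_i+\frac12(\theta-\frac12)^2$ for some constant $u_i$. The budget requires $u_1+u_2\leq\frac1{12}$. Participation in the sense of CGK only requires $u_i\geq0$, so there is room to spare.

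Now let the partners quit. A partner who reports $\frac12$ buys the other half of the asset with probability $\frac12$, and otherwise sells her own half. Suppose that type $\frac34$ makes this report and signs only purchases, while type $\frac14$ makes it and signs only sales. Between them, the two types carry out exactly the trades of type $\frac12$. Each trades an expected quantity of $\frac14$ and gains $\frac14$ more per unit than type $\frac12$ would. Their gains therefore add up to $u_i+\frac18$, \emph{whatever prices the mechanism uses}. Honesty gives them $2u_i+\frac1{16}$ in total. Hence $u_i\geq\frac1{16}$ for both partners, which the budget does not allow.

I call such a pair of deviations a \emph{split}. Lemma~\ref{lem:split} shows that splits are the only obstacle that quitting rights add to incentive compatibility. They also explain why shared ownership loses its force. In CGK, a partner who does not know whether she will buy or sell has little reason to misreport in either direction. A partner who can quit chooses her side of the market after the fact.

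This paper belongs to the literature on property rights and efficient bargaining. Figueroa and Skreta (2012) extend CGK to asymmetric distributions, and Loertscher and Wasser (2019) derive optimal ownership structures. Segal and Whinston (2011) show, for a broad class of problems, that a status quo equal to the expected efficient allocation secures interim participation. Theorem~\ref{thm:two} shows that this result has no counterpart under quitting rights. Other known obstacles to dissolution are interdependent values (Fieseler, Kittsteiner and Moldovanu, 2003), cash constraints (Pommey, 2020), and delegation of the design to a partner (Thereze and Vaidya, 2025). None of them is present here. The closest paper is Galavotti, Muto and Oyama (2011). They obtain ex post individual rationality for equal shares under every symmetric distribution, and go on to discuss quitting rights. I know of no earlier characterization of the partnerships that can be dissolved under such rights, and of no earlier impossibility result that covers all mechanisms and all shares.

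The veto constraint itself is due to Matthews and Postlewaite (1989), Forges (1999), and Compte and Jehiel (2007, 2009). Compte and Jehiel use deviations that combine lying and quitting to prove inefficiency in bargaining with correlated outside options. Honarvar, Krysta and Tang (2026) show how withdrawal rights limit the dispersion of lotteries in an assignment problem. What is different in a partnership is that a single report leads to trades in both directions, and a split exploits precisely this. I borrow two techniques. The comparison of participation fees with a Groves deficit follows Makowski and Mezzetti (1994) and Williams (1999), and the construction of balanced payments adapts the argument of Border (1991).

My results suggest that two co-owners should bind themselves to a dissolution procedure before it is run, since no division of ownership can replace that commitment. Large symmetric groups can rely on a mediator with no power of enforcement.

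\section{Model}\label{sec:model}

There are $n\geq2$ partners and a mediator. Partner $i$ owns a share $r_i\geq0$ of a divisible asset, with $\sum_i r_i=1$. She is risk neutral and values the asset at $\theta_i\in[0,1]$ per unit.

\begin{assumption}
Values are independent. The distribution function $F_i$ of $\theta_i$ is continuous and strictly increasing on $[0,1]$, with $F_i(0)=0$ and $F_i(1)=1$.
\end{assumption}

Events unfold in four steps.
\begin{enumerate}
\item Each partner privately learns her value and sends a report to the mediator.
\item The mediator draws a proposal $(z_i,t_i)_{i=1}^n$ from a distribution that depends on the reports. Here $z_i$ is the change in partner $i$'s share and $t_i$ is her payment. Feasibility requires $r_i+z_i\geq0$ and $\sum_i z_i=0$.
\item Each partner sees her terms $(z_i,t_i)$ and either \emph{signs} or \emph{quits}.\footnote{Nothing changes if she sees the whole proposal, since her payoff depends only on her own terms.}
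\item If everybody signs, partner $i$ gains $\theta_i z_i-t_i$. Otherwise everybody keeps her share and gains zero.
\end{enumerate}

A \emph{mechanism} is the mediator's rule in step 2, and its \emph{allocation rule} is the part that determines $z$. Write $\E_\theta$ for the expectation when the partner under consideration reports $\theta$ and the others report truthfully. All rules are measurable, and payments are integrable under $\E$ and under every $\E_\theta$. Let $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$. Partner $i$'s \emph{interim gain} is $U_i(\theta):=\E_\theta[\theta z_i-t_i]$.

\begin{definition}
A mechanism is \underline{veto-proof} if, for every $i$ and all $\theta,\tau\in[0,1]$,
\begin{equation}\label{VP}\tag{VP}
U_i(\tau)\geq\E_\theta\big[(\tau z_i-t_i)^+\big].
\end{equation}
\end{definition}

The right side is what type $\tau$ obtains by reporting $\theta$ and signing only the terms she likes. The case $\tau=\theta$ is ex post individual rationality.

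Let $\theta_{(1)}\geq\theta_{(2)}$ be the two highest values. The \emph{gains from trade} of a mechanism are $W:=\E\sum_i\theta_i z_i$, and their first-best level is $W^*:=\E[\theta_{(1)}-\sum_i r_i\theta_i]$. A mechanism is \emph{efficient} if it always assigns the whole asset to a partner with the highest report. It has \emph{no deficit} if $\E\sum_i t_i\geq0$, and it is \emph{balanced} if $\sum_i t_i=0$ in every proposal.

\begin{definition}
A partnership is \underline{dissolvable} if there is an efficient veto-proof mechanism with no deficit. It is \underline{dissolvable without a broker} if there is one that is balanced.
\end{definition}

The first notion allows a risk-neutral broker to absorb gains and losses. Impossibility results for it apply to the second notion as well.

\section{Analysis}\label{sec:analysis}

I start by describing everything that veto-proof mechanisms can implement. For an allocation rule $z$, let
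\[
b_i(\theta):=\E_\theta[z_i^+]\qquad\text{and}\qquad s_i(\theta):=\E_\theta[z_i^-]
\]
be the expected quantities that report $\theta$ buys and sells. Without quitting rights, only their difference would matter.

\begin{lemma}\label{lem:split}
Fix an allocation rule. Functions $U_1,\ldots,U_n$ are the interim gains of some veto-proof mechanism with this rule if and only if, for every $i$ and all $\theta,\tau,\tau'\in[0,1]$,
\begin{align}
U_i(\tau)&\geq U_i(\theta)+(\tau-\theta)\big(b_i(\theta)-s_i(\theta)\big),\label{IC}\tag{IC}\\
U_i(\tau)+U_i(\tau')&\geq U_i(\theta)+(\tau-\theta)\,b_i(\theta)+(\theta-\tau')\,s_i(\theta).\label{split}\tag{split}
\end{align}
In that case each $U_i$ is nonnegative and $1$-Lipschitz, and the mechanism has no deficit if and only if $\sum_i\E U_i(\theta_i)\leq W$.
\end{lemma}

\begin{proof}
Fix a partner and a report $\theta$. Drop the index $i$ and the argument of $b$ and $s$. The expected payment after this report must be $P:=\theta(b-s)-U(\theta)$.

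Suppose that \eqref{VP} holds. A type who signs everything obtains $\tau(b-s)-P$, which gives \eqref{IC}. Signing only when $z>0$, or only when $z\leq0$, gives
\[
U(\tau)\geq\tau b-\E_\theta[t\,\one(z>0)],\qquad U(\tau')\geq-\tau's-\E_\theta[t\,\one(z\leq0)].
\]
The sum of these two inequalities is \eqref{split}.

Conversely, suppose that \eqref{IC} and \eqref{split} hold. By \eqref{IC}, $U$ is $1$-Lipschitz. By \eqref{split} with $\tau=\tau'=\theta$, it is nonnegative. If $b>0$ and $s>0$, set
\[
P_b:=\max_{\tau}\,[\tau b-U(\tau)],\qquad P_s:=P-P_b,\qquad t:=\frac{P_b}{b}\,z^++\frac{P_s}{s}\,z^-.
\]
Then $\E_\theta t=P$, and
\[
\E_\theta[(\tau z-t)^+]=\max\big\{0,\ \tau b-P_b,\ -\tau s-P_s,\ \tau(b-s)-P\big\}.
\]
The four terms are at most $U(\tau)$ by nonnegativity, the definition of $P_b$, \eqref{split}, and \eqref{IC}, respectively. If exactly one of $b$ and $s$ is positive, set $t:=P|z|/(b+s)$. If both are zero, set $t:=P$. In these two cases $\E_\theta t=P$ and $\E_\theta[(\tau z-t)^+]=(\tau(b-s)-P)^+\leq U(\tau)$.

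The last claim follows from $\E\sum_i t_i=W-\sum_i\E U_i(\theta_i)$.
\end{proof}

\subsubsection*{Efficient Dissolution}

Let $M_i:=\max_{j\neq i}\theta_j$, with distribution function $G_i:=\prod_{j\neq i}F_j$. Define
\[
\Lambda_i(\tau):=\E(\tau-M_i)^+=\int_0^\tau G_i(v)\,dv,\qquad\Gamma_i(y):=\int_0^y G_i^{-1}(u)\,du.
\]
Then $\Gamma_i(1)=\E M_i$, and the two functions are convex conjugates:
\begin{equation}\label{conj}
\Gamma_i(y)=\max_{\tau\in[0,1]}\,[\tau y-\Lambda_i(\tau)],\quad\text{attained at }\tau=G_i^{-1}(y).
\end{equation}

As a benchmark, take the efficient mechanism in which partner $i$ buys or sells at the unit price $M_i$. Her interim gain is
\[
U_i^0(\tau):=(1-r_i)\,\E(\tau-M_i)^++r_i\,\E(M_i-\tau)^+=\Lambda_i(\tau)+r_i\big(\Gamma_i(1)-\tau\big).
\]
Since $\sum_i r_i\E(M_i-\theta_i)^+=W^*$, we have $\sum_i\E U_i^0(\theta_i)=W^*+\Delta$, where
\[
\Delta:=\sum_i(1-r_i)\,\E(\theta_i-M_i)^+=\sum_i(1-r_i)\int_0^1\big(1-F_i(v)\big)G_i(v)\,dv
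\]
is the benchmark's deficit. The question is whether the partners can be charged enough to cover it.

\begin{definition}
Partner $i$'s \underline{fee cap} at $y\in[0,1]$ is
\[
K_i(y):=\Gamma_i(y)+r_i\Gamma_i(1)-\Gamma_i(r_iy)-\Gamma_i\big(r_i+(1-r_i)y\big).
\]
\end{definition}

As the next proof shows, $K_i(y)$ is the largest fee that does not invite a split at a report that wins the asset with probability $y$.

\begin{theorem}\label{thm:criterion}
The following statements are equivalent.
\begin{enumerate}
\item The partnership is dissolvable.
\item The supremum of $W$ over veto-proof mechanisms with no deficit is $W^*$.
\item $\displaystyle\sum_{i=1}^n\ \min_{y\in[0,1]}K_i(y)\geq\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Constraints under the efficient rule.} Drop the index $i$ and let $y:=G(\theta)$. The efficient rule has $b(\theta)=(1-r)y$ and $s(\theta)=r(1-y)$. Their difference $G(\theta)-r$ is continuous and increasing, and it is the derivative of $U^0$. Hence \eqref{IC} holds if and only if $U=U^0-C$ for a constant fee $C$. For such $U$, \eqref{split} reads
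\[
C\leq\big[U^0(\tau)-\tau b(\theta)\big]+\big[U^0(\tau')+\tau's(\theta)\big]-\big[U^0(\theta)-\theta(y-r)\big].
\]
By \eqref{conj}, the minimum of the first bracket over $\tau$ is $r\Gamma(1)-\Gamma(r+(1-r)y)$. The minimum of the second over $\tau'$ is $r\Gamma(1)-\Gamma(ry)$. The third bracket equals $r\Gamma(1)-\Gamma(y)$. So \eqref{split} holds at $\theta$ if and only if $C\leq K(y)$. Since $G$ maps $[0,1]$ onto itself, under the efficient rule
\begin{equation}\label{fees}
\text{\eqref{IC} and \eqref{split} hold}\iff U_i=U_i^0-C_i\text{ with }C_i\leq\min_yK_i(y)\text{ for every }i.
\end{equation}
Moreover, $\sum_i\E U_i(\theta_i)\leq W^*$ if and only if $\sum_iC_i\geq\Delta$. By Lemma~\ref{lem:split}, statements 1 and 3 are equivalent. Statement 1 clearly implies statement 2.

\textbf{Passing to the limit.} Assume statement 2. Take veto-proof mechanisms with no deficit, indexed by $m$, such that
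\[
W^*-W^m=\E\sum_i(\theta_{(1)}-\theta_i)(r_i+z_i^m)\longrightarrow0.
\]
For any $\varepsilon>0$, the expected share left with the losers on the event $\theta_{(1)}-\theta_{(2)}\geq\varepsilon$ is at most $(W^*-W^m)/\varepsilon$. Ties have probability zero, so $z^m$ converges in $L^1$ to the efficient rule. Therefore $b_i^m$ and $s_i^m$ converge in $L^1(F_i)$ to their efficient counterparts. Along a subsequence they converge $F_i$-almost everywhere, and hence on a dense subset of $[0,1]$.

The functions $U_i^m$ are nonnegative and $1$-Lipschitz, and their means are at most $W^m\leq1$. Along a further subsequence they converge uniformly to limits $U_i$. These limits satisfy \eqref{IC} and \eqref{split} for the efficient rule on a dense set of $\theta$, and by continuity for all $\theta$. They also satisfy $\sum_i\E U_i(\theta_i)\leq W^*$. Statement 3 now follows from \eqref{fees}.
\end{proof}

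The condition is easy to compare with that of CGK. Interim participation allows any fee up to $\min_\tau U_i^0(\tau)=r_i\Gamma_i(1)-\Gamma_i(r_i)=K_i(0)$, so their condition is $\sum_iK_i(0)\geq\Delta$. Quitting rights replace the value of the fee cap at zero by its minimum. Figure~\ref{fig:cap} shows the difference in the example from the introduction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=8cm,y=26cm]
\draw[->] (0,0) -- (1.06,0) node[right] {$y$};
\draw (0,0) -- (0,0.14);
\draw[very thick,domain=0:1,smooth] plot (\x,{0.125-0.25*\x*(1-\x)});
\node[right] at (1,0.125) {$K_i(y)$};
\draw[dashed] (0,0.08333) -- (1,0.08333) node[right] {$\Delta/2$};
\draw[dotted] (0,0.0625) -- (0.5,0.0625) -- (0.5,0);
\node[left] at (0,0.125) {$1/8$};
\node[left] at (0,0.08333) {$1/12$};
\node[left] at (0,0.0625) {$1/16$};
\node[below] at (0,0) {$0$};
\node[below] at (0.5,0) {$1/2$};
\node[below] at (1,0) {$1$};
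\end{tikzpicture}
\caption{Two equal partners with uniform values. The fee cap $K_i(y)=\frac18-\frac14y(1-y)$ covers half of the deficit at $y=0$, but not at $y=\frac12$.}
\label{fig:cap}
\end{figure}

\subsubsection*{Two Partners}

To compare fee caps with the deficit, I write both as integrals over value levels.

\begin{lemma}\label{lem:layer}
We have $K_i(y)=\int_0^1k_{r_i}\big(y,G_i(v)\big)\,dv$, where
\[
k_r(y,g):=\begin{cases}\min\{r(1-g),\ (1-r)(g-y)\}&\text{if }y\leq g,\\ \min\{r(y-g),\ (1-r)g\}&\text{if }y\geq g.\end{cases}
\]
In particular, $K_i(y)\leq K_i(0)$. The inequality is strict if $0<r_i<1$ and $0<y<1$.
\end{lemma}

\begin{proof}
Since $G_i^{-1}(u)=\int_0^1\one(G_i(v)<u)\,dv$, we have $\Gamma_i(y)=\int_0^1(y-G_i(v))^+dv$. The integrand of $K_i(y)$ is therefore
\[
(y-g)^++r(1-g)-(ry-g)^+-\big(r+(1-r)y-g\big)^+
\]
at $r=r_i$ and $g=G_i(v)$. For $y\leq g$, the first and third terms vanish. For $y\geq g$, the expression reduces to $r(y-g)-(ry-g)^+$. In both cases it equals $k_r(y,g)$.

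Next, $k_r(y,g)\leq\min\{r(1-g),(1-r)g\}=k_r(0,g)$. If $r,y\in(0,1)$, this inequality is strict for $g$ near $y$, because $k_r(y,y)=0$. Such $g$ arise on an interval of levels $v$.
\end{proof}

\begin{theorem}\label{thm:two}
No partnership with two partners is dissolvable. Moreover, for any shares and distributions there is an $\varepsilon>0$ such that every veto-proof mechanism with no deficit has $W\leq W^*-\varepsilon$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to show that $\min K_1+\min K_2<\Delta$. If one partner owns everything, then $K_1=K_2=0<\Delta$. So let $r_1,r_2\in(0,1)$. By Lemma~\ref{lem:layer}, the continuous function $K_i$ is not constant, so its minimum is strictly below its average. It is therefore enough to prove that
\begin{equation}\label{avg}
\int_0^1K_1(y)\,dy+\int_0^1K_2(y)\,dy\leq\Delta.
\end{equation}

\textbf{The average cap.} If $g\leq r$, then $(1-r)g\leq r(1-g)$. Integrating over $[0,g]$ and $[g,1]$ separately gives
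\begin{align*}
\int_0^1k_r(y,g)\,dy&=\frac{(1-r)g^2}{2}+\left[(1-r)g(1-g)-\frac{(1-r)^2g^2}{2r}\right]\\
&=\frac{r(1-r)}{2}-\frac{1-r}{2r}\,(g-r)^2.
\end{align*}
If $g\geq r$, the symmetry $k_r(y,g)=k_{1-r}(1-y,1-g)$ gives the same formula with $\frac{r}{2(1-r)}$ in place of $\frac{1-r}{2r}$.

Fix a level $v$. Let $g_i:=G_i(v)$ and $d_i:=g_i-r_i$. Then the integrand of the left side of \eqref{avg} at $v$ is
\[
r_1r_2-a_1d_1^2-a_2d_2^2,\qquad\text{where }
a_i:=\begin{cases}r_j/(2r_i)&\text{if }d_i<0,\\ r_i/(2r_j)&\text{if }d_i\geq0,\end{cases}\quad j\neq i.
\]

\textbf{The deficit.} With two partners, $g_1=F_2(v)$ and $g_2=F_1(v)$. The integrand of $\Delta$ at $v$ is thus
\[
r_2(1-g_2)g_1+r_1(1-g_1)g_2=r_1r_2-d_1d_2.
\]

\textbf{Comparison.} We need $d_1d_2\leq a_1d_1^2+a_2d_2^2$. This is clear if $d_1d_2\leq0$. Otherwise $d_1$ and $d_2$ have the same sign, so $a_1a_2=\frac14$ and
\[
a_1d_1^2+a_2d_2^2\geq2\sqrt{a_1a_2}\,d_1d_2=d_1d_2.
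\]
Integrating over $v$ proves \eqref{avg}.
\end{proof}

In words, two partners could at best break even if each were charged her average fee cap. Incentive compatibility requires the same fee for every report, so each can be charged only her lowest cap.

\section{Symmetric Partnerships}\label{sec:symmetric}

Theorem~\ref{thm:two} leaves open how additional partners change the picture. I study this question in the setting of CGK.

\begin{definition}
A partnership is \underline{symmetric} if $F_1=\cdots=F_n=F$. Shares need not be equal.
\end{definition}

All partners now have the same $G=F^{n-1}$ and the same $\Gamma$. Let $Y:=G(\theta_i)$, which is distributed as $u^{n-1}$ for $u$ uniform on $[0,1]$. Define
\[
\bar y:=\frac1n+\Big(1-\frac1n\Big)y,\qquad H(y):=\Gamma(\bar y)+\Gamma(y/n)-\Gamma(y).
\]

\begin{lemma}\label{lem:equal}
In a symmetric partnership, the set of dissolvable share vectors is convex. It is nonempty if and only if it contains equal shares, and this holds if and only if
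\begin{equation}\label{sym}
H(y)\leq\E\,\Gamma(Y)\quad\text{for all }y\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The deficit $\Delta=(n-1)\int_0^1(1-F)F^{n-1}dv$ does not depend on the shares. Since $\Gamma$ is convex, $K_i(y)$ is concave in $r_i$, and so is its minimum over $y$. By Theorem~\ref{thm:criterion}, the dissolvable set is convex and invariant under permutations. If it is nonempty, it therefore contains equal shares.

With equal shares, $K_i(y)=\Gamma(1)/n-H(y)$. In the benchmark, type $\theta$ expects to pay $\theta(G(\theta)-1/n)-U^0_i(\theta)=\Gamma(G(\theta))-\Gamma(1)/n$. Taking expectations gives $\E\,\Gamma(Y)-\Gamma(1)/n=-\Delta/n$. Hence $K_i(y)-\Delta/n=\E\,\Gamma(Y)-H(y)$.
\end{proof}

\subsection*{Small Partnerships}

Without quitting rights, equal shares are dissolvable under every distribution. With quitting rights this fails for every $n$. On the other hand, the impossibility in Theorem~\ref{thm:two} is special to $n=2$.

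\begin{proposition}\label{prop:depends}
Fix $n\geq3$ and consider symmetric partnerships.
\begin{enumerate}
\item For some $F$, no share vector is dissolvable.
\item For some $F$, equal shares are dissolvable.
\end{enumerate}
\end{proposition}

Part 1 uses values concentrated in two distant clusters. A report in the gap between the clusters is easy to split, so its fee cap is close to zero. Part 2 uses a distribution with a tight center and long tails. The uniform distribution lies between these extremes and yields a sharp threshold.

\begin{proposition}\label{prop:uniform}
Suppose that all values are uniform on $[0,1]$. If $n\leq4$, no share vector is dissolvable. If $n\geq5$, equal shares are dissolvable.
\end{proposition}

Both propositions are proved in the appendix.

\subsection*{Large Partnerships}

The mechanism in Lemma~\ref{lem:split} relies on a broker. With many partners, the broker can be removed.

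\begin{proposition}\label{prop:large}
For all $0<\underline f\leq\overline f<\infty$ there is an $N$ with the following property. If $n\geq N$ and $F$ has a density with values in $[\underline f,\overline f]$, then the symmetric partnership with equal shares is dissolvable without a broker.
\end{proposition}

The mechanism uses the price schedule
\[
\ell(a,a'):=G^{-1}\Big(\big(1-\tfrac1n\big)G(a)+\tfrac1nG(a')\Big),\qquad a\leq a'.
\]
A partner $w$ with the highest report buys at the unit price $\ell(\theta_{(2)},\theta_{(1)})$. Every other partner $j$ sells at her own unit price $\ell(\theta_j,\theta_{(1)})$. The runner-up thus receives the price that the buyer pays, and the other sellers receive less. This leaves a surplus
\[
S:=\frac1n\sum_{j\neq w}\big[\ell(\theta_{(2)},\theta_{(1)})-\ell(\theta_j,\theta_{(1)})\big]\in[0,1].
\]
With two partners the surplus is always zero, which gives another view of Theorem~\ref{thm:two}.

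The proof, in the appendix, has three steps. Step 1 shows that these prices charge every report exactly its fee cap, and that suitable rebates make the mechanism veto-proof. Step 2 gives a condition under which the rebates can be paid out of $S$, profile by profile. Step 3 verifies this condition for large $n$.

\section{Discussion and Conclusion}\label{sec:discussion}

I have characterized when a partnership can be dissolved efficiently if no partner is bound before she sees her terms. I close with three remarks on the scope of the results.

\subsection*{Bargaining Games}

The restriction to direct mechanisms is innocuous. Consider any game, with or without a mediator, in which the partners may reach an agreement $(z,t)$ with $\sum_it_i=0$ at some date $T$. Suppose that they share a discount factor $\delta\in(0,1]$ and that each may withdraw from the agreement before it is executed, in which case she gains zero.

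Fix a Bayesian equilibrium. Map each profile of values to the executed agreement multiplied by $\delta^T$, or to zero if none is executed. This defines a feasible and balanced mechanism. Type $\tau$ can follow the strategy of type $\theta$ and, in addition, withdraw whenever $\tau z_i-t_i<0$. Hence \eqref{VP} holds. By Theorem~\ref{thm:two}, two partners lose at least a fixed amount of surplus in all such games, however patient they are.

\subsection*{Subsidies}

By \eqref{fees}, the smallest expected subsidy that permits efficient dissolution is
\[
\Big(\Delta-\sum_i\min_yK_i(y)\Big)^+.
\]
For two equal partners with uniform values it is $\frac16-\frac18=\frac1{24}$. This is a quarter of the first-best gains from trade. Without quitting rights, the same partners could have paid an outsider $\frac1{12}$. I do not determine the best unsubsidized mechanism, although Lemma~\ref{lem:split} reduces that problem to a linear program when a broker is available.

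\subsection*{Exact Budget Balance}

All of my impossibility results hold with or without a broker. The sufficiency part of Theorem~\ref{thm:criterion}, and hence the positive parts of Propositions~\ref{prop:depends} and~\ref{prop:uniform}, use a broker. The usual method of balancing the budget is not available, because it adds payments that a partner would refuse to sign. Proposition~\ref{prop:large} removes the broker only for large $n$. In particular, I leave open whether five partners with uniform values can do without one.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Border, K. C. (1991), ``Implementation of Reduced Form Auctions: A Geometric Approach,'' \emph{Econometrica}, 59, 1175--1187.

Compte, O. and P. Jehiel (2007), ``On Quitting Rights in Mechanism Design,'' \emph{American Economic Review Papers and Proceedings}, 97, 137--141.

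Compte, O. and P. Jehiel (2009), ``Veto Constraint in Mechanism Design: Inefficiency with Correlated Types,'' \emph{American Economic Journal: Microeconomics}, 1, 182--206.

Cramton, P., R. Gibbons and P. Klemperer (1987), ``Dissolving a Partnership Efficiently,'' \emph{Econometrica}, 55, 615--632.

Fieseler, K., T. Kittsteiner and B. Moldovanu (2003), ``Partnerships, Lemons, and Efficient Trade,'' \emph{Journal of Economic Theory}, 113, 223--234.

Figueroa, N. and V. Skreta (2012), ``Asymmetric Partnerships,'' \emph{Economics Letters}, 115, 268--271.

Forges, F. (1999), ``Ex Post Individually Rational Trading Mechanisms,'' in \emph{Current Trends in Economics}, ed.\ by A. Alkan, C. Aliprantis and N. Yannelis, Springer.

Galavotti, S., N. Muto and D. Oyama (2011), ``On Efficient Partnership Dissolution under Ex Post Individual Rationality,'' \emph{Economic Theory}, 48, 87--123.

Honarvar, M., J. Krysta and E. Tang (2026), ``Vertical Assignment with Outside Options,'' arXiv:2602.10428.

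Loertscher, S. and C. Wasser (2019), ``Optimal Structure and Dissolution of Partnerships,'' \emph{Theoretical Economics}, 14, 1063--1114.

Makowski, L. and C. Mezzetti (1994), ``Bayesian and Weakly Robust First Best Mechanisms: Characterizations,'' \emph{Journal of Economic Theory}, 64, 500--519.

Matthews, S. A. and A. Postlewaite (1989), ``Pre-play Communication in Two-Person Sealed-Bid Double Auctions,'' \emph{Journal of Economic Theory}, 48, 238--263.

Myerson, R. B. and M. A. Satterthwaite (1983), ``Efficient Mechanisms for Bilateral Trading,'' \emph{Journal of Economic Theory}, 29, 265--281.

Pommey, G. (2020), ``Partnership Dissolution with Cash-Constrained Agents,'' working paper, Paris School of Economics.

Segal, I. and M. D. Whinston (2011), ``A Simple Status Quo That Ensures Participation (with Application to Efficient Bargaining),'' \emph{Theoretical Economics}, 6, 109--125.

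Thereze, J. and U. Vaidya (2025), ``Delegated Contracting,'' arXiv:2508.19326.

Williams, S. R. (1999), ``A Characterization of Efficient, Bayesian Incentive Compatible Mechanisms,'' \emph{Economic Theory}, 14, 155--180.

\endgroup

\section*{Appendix}

\subsubsection*{Proof of Proposition~\ref{prop:depends}}

\paragraph{Part 1.} Take any $F$ with $|F(v)-\frac12|\leq\varepsilon$ on $[\varepsilon,1-\varepsilon]$, and let $y_0:=2^{1-n}$. On this interval $|G(v)-y_0|\leq(n-1)\varepsilon$. Since $k_r(y,g)\leq|y-g|$, Lemma~\ref{lem:layer} gives $K_i(y_0)\leq(n+1)\varepsilon$ for every $r_i$. On the other hand, $\Delta\geq(n-1)(1-2\varepsilon)(\frac12-\varepsilon)^n$. For small $\varepsilon$, the condition of Theorem~\ref{thm:criterion} fails for all shares.

\paragraph{Part 2.} For a function $\Psi$, let
\[
J_y(\Psi):=\Psi(\bar y)+\Psi(y/n)-\Psi(y)-\Psi(1/n),\qquad J(\Psi):=\E\,\Psi(Y)-\Psi(1/n).
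\]
Condition \eqref{sym} says that $J_y(\Gamma)\leq J(\Gamma)$ for all $y$. Both functionals vanish on affine functions, because $\bar y+y/n=y+1/n$ and $\E Y=1/n$. In addition, $J_y$ is nonnegative on convex functions, because $y$ and $1/n$ lie in $[y/n,\bar y]$.

Consider $\Phi(y):=-\ln y-\ln(1-y)$. Using $1-\bar y=(1-\frac1n)(1-y)$, we get for $y\in(0,1)$
\[
\Phi(\bar y)+\Phi(y/n)-\Phi(y)=\ln\frac{n^3}{(n-1)\big(1+(n-1)y\big)(1-y/n)}\leq\ln\frac{n^3}{n-1}.
\]
The inequality holds because $(1+(n-1)y)(1-y/n)$ is concave and at least $1$ at both endpoints. Also,
\[
\E\,\Phi(Y)=n-1+\sum_{j\geq1}\frac{1}{j\,(j(n-1)+1)}.
\]
For $n=3$ this equals $4-\ln4$, which exceeds $\ln\frac{27}{2}$ because $e^4>54$. For $n\geq4$,
\[
\E\,\Phi(Y)>n-1+\frac1n>2\ln n+\frac1{n-1}\geq\ln\frac{n^3}{n-1}.
\]
The middle inequality holds at $n=4$, and its slack increases with $n$. Thus $\sup_{0<y<1}J_y(\Phi)<J(\Phi)$ for every $n\geq3$.

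It remains to truncate $\Phi$. Let $\Phi_m$ have second derivative $\min\{\Phi'',m\}$ and the same value and slope as $\Phi$ at $1/n$. Then $\Phi-\Phi_m$ is convex, so $J_y(\Phi_m)\leq J_y(\Phi)$ for $y\in(0,1)$. Also $\Phi_m\uparrow\Phi$, so $J(\Phi_m)\to J(\Phi)$ by monotone convergence. For large $m$ we obtain $J_y(\Phi_m)\leq J(\Phi_m)$ on $(0,1)$, and by continuity on $[0,1]$.

The derivative $\Phi_m'$ extends to a continuous and strictly increasing function on $[0,1]$. Let $G^{-1}$ be its increasing affine rescaling onto $[0,1]$, and set $F:=G^{1/(n-1)}$. Then $\Gamma$ is a positive multiple of $\Phi_m$ plus an affine function, so \eqref{sym} holds.\qed

\subsubsection*{Proof of Proposition~\ref{prop:uniform}}

The case $n=2$ is covered by Theorem~\ref{thm:two}. For the other cases we check \eqref{sym}. Let
\[
\kappa:=\frac n{n-1},\qquad\nu:=n^{-1/(n-1)},\qquad q:=\Big(1+\frac{1-\nu}{n-1}\Big)^{n-1},\qquad L_n:=n-\frac{n-1}{q}.
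\]
Under the uniform distribution, $\Gamma(y)=y^\kappa/\kappa$ and $\kappa\,\E\,\Gamma(Y)=1/(n+1)$. Writing $\beta:=1-1/n$, we have $1-n^{-\kappa}=\beta q^{\kappa-1}$, and so
\[
\kappa H(y)=\bar y^{\,\kappa}-\beta q^{\kappa-1}y^\kappa.
\]
The derivative of this expression has the sign of $\bar y/y-q$. The ratio $\bar y/y$ decreases from infinity to $1$ on $(0,1]$, and $q>1$. The maximum is therefore at $y^*=1/(n(q-\beta))$, where $\bar y=qy^*$. Its value is
\[
\kappa H(y^*)=q^{\kappa-1}(q-\beta)(y^*)^\kappa=\frac1n\,L_n^{-1/(n-1)}.
\]
Hence \eqref{sym} is equivalent to $L_n\geq T_n:=(1+1/n)^{n-1}$. For later use, the common fee cap $K$ under equal shares satisfies
\begin{equation}\label{minK}
\min_yK(y)=\frac{n-1}{n^2}\Big(1-L_n^{-1/(n-1)}\Big).
\end{equation}

Direct evaluation, rounded to three decimals, settles $3\leq n\leq8$:
\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\\hline
L_n&1.637&1.884&2.090&2.268&2.423&2.561\\
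T_n&1.778&1.953&2.074&2.161&2.228&2.281
\end{array}
\]
For larger $n$, Bernoulli's inequality gives $q\geq2-\nu$, so $L_n\geq1+(n-1)\frac{1-\nu}{2-\nu}$. With $x:=\frac{\ln n}{n-1}$ we have $\frac{1-\nu}{2-\nu}=\frac{e^x-1}{1+2(e^x-1)}\geq\frac{x}{1+2x}$. Therefore
\begin{equation}\label{Bn}
L_n\geq B_n:=1+\Big(\frac1{\ln n}+\frac2{n-1}\Big)^{-1}.
\end{equation}
Both $B_n$ and $T_n=\frac{n}{n+1}(1+\frac1n)^n$ increase with $n$, and $T_n<e$. The inequalities $B_9>2.418>2.413>T_{12}$ cover $9\leq n\leq12$. The inequalities $B_{13}>2.79>e$ cover $n\geq13$. Lemma~\ref{lem:equal} completes the proof.\qed

\subsubsection*{Proof of Proposition~\ref{prop:large}}

Let $r=1/n$. Write $K$, $\Lambda$ and $U^0$ for the functions common to all partners, and define
\[
\rho(\theta):=K(G(\theta))-\Delta/n.
\]
The surplus $S$ is a symmetric function of the reports.

\medskip\noindent\underline{\bf Step 1}: \emph{Suppose that the partners trade at the prices $\ell$ and receive rebates $R_i\geq0$ with $\E_\theta R_i=\rho(\theta)$ for every $\theta$. Then the mechanism is veto-proof. Moreover, $\E S=n\,\E\rho(\theta_i)$.}

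\medskip
Ignore the rebates for now. Fix a report $\theta$ and let $y:=G(\theta)$. The variable $m:=G(M_i)$ is uniform on $[0,1]$. If $m<y$, the partner buys $1-r$ units at the price $G^{-1}((1-r)m+ry)$. If $m>y$, she sells $r$ units at the price $G^{-1}((1-r)y+rm)$. Taking the argument of $G^{-1}$ as the variable of integration, a type $\tau$ who signs everything gains
\begin{equation}\label{signall}
\int_{ry}^y\big(\tau-G^{-1}(u)\big)du+\int_y^{\bar y}\big(G^{-1}(u)-\tau\big)du=\tau(y-r)-\Gamma(y)+r\Gamma(1)-K(y).
\end{equation}
By \eqref{conj}, this equals $U^0(\theta)-K(y)$ when $\tau=\theta$. Hence $\E S=W^*-n\,\E[U^0(\theta_i)-K(G(\theta_i))]=n\,\E\rho(\theta_i)$.

The option to quit adds
\begin{align*}
&\int_{ry}^y\big(G^{-1}(u)-\tau\big)^+du+\int_y^{\bar y}\big(\tau-G^{-1}(u)\big)^+du\\
&\qquad\leq\int_0^y\big(G^{-1}(u)-\tau\big)^+du+\int_y^1\big(\tau-G^{-1}(u)\big)^+du=\Gamma(y)-\tau y+\Lambda(\tau).
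\end{align*}
Adding this bound to \eqref{signall} shows that type $\tau$ gains at most $U^0(\tau)-K(y)$ from report $\theta$.

Now include the rebates. Since $(x+R_i)^+\leq x^++R_i$, type $\tau$ gains at most $U^0(\tau)-K(y)+\rho(\theta)=U^0(\tau)-\Delta/n$ from any report. This is exactly her gain from reporting truthfully and signing, so \eqref{VP} holds.

\medskip\noindent\underline{\bf Step 2}: \emph{Suppose that $0\leq\rho(\theta)\leq\E_\theta S$ for every $\theta$, and that every Borel set $A\subseteq[0,1]$ satisfies}
\begin{equation}\label{border}
n\int_A\rho\,dF\leq\E\big[S\,\one(\theta_i\in A\text{ for some }i)\big].
\end{equation}
\emph{Then there are rebates as in Step 1 with $\sum_iR_i=S$ at every profile.}

\medskip
The set of profiles $R=(R_i)$ with $R_i\geq0$ and $\sum_iR_i=S$ is convex and weakly compact in $L^2$. So is its image in $L^2(F)$ under the continuous linear map $R\mapsto\frac1n\sum_i\E[R_i\mid\theta_i=\cdot\,]$. If $\rho$ were outside this image, a separating function $\varphi\in L^2(F)$ would satisfy
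\[
n\int\varphi\rho\,dF>\max_R\E\sum_i\varphi(\theta_i)R_i=\E\big[S\max_i\varphi(\theta_i)\big].
\]
Let $\alpha(c)\leq\alpha'(c)$ be the two sides of \eqref{border} for $A=\{\varphi>c\}$. Because $n\,\E\rho(\theta_i)=\E S$, the left side of the last display equals
\[
\int_0^\infty\alpha(c)\,dc-\int_{-\infty}^0\big(\E S-\alpha(c)\big)\,dc.
\]
The right side equals the same expression with $\alpha'$ in place of $\alpha$. This is a contradiction, so $\rho$ lies in the image.

Average a corresponding $R$ over all permutations of the partners, and choose a version that is feasible at every profile. Then $\E_\theta R_i=\rho(\theta)$ for every $i$ and every $\theta$ outside a Borel set $Z$ that is $F$-null. At profiles where $\theta_i$ is the only report in $Z$, reset $R_i$ to the fraction $\rho(\theta_i)/\E_{\theta_i}S$ of $S$, with $0/0:=0$. Give the rest of $S$ to another partner. This corrects the expected rebates on $Z$ and does not affect them elsewhere.

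\medskip\noindent\underline{\bf Step 3}: \emph{The hypotheses of Step 2 hold for large $n$.}

\medskip
The constants $c_1,c_2>0$ below, and the meaning of ``large $n$,'' depend only on $\underline f$ and $\overline f$.

\paragraph{Lower bound on $\rho$.} Substitute $u=F(v)$ in Lemma~\ref{lem:layer}. Since $k_r\geq0$, the fee cap is at least $1/\overline f$ times the fee cap under the uniform distribution. We have $L_n\leq n$, and $L_n\to\infty$ by \eqref{Bn}. Hence \eqref{minK} implies $n^2\min_yK(y)\to\infty$. The same substitution gives $\Delta/n\leq1/(\underline fn^2)$. Therefore $\rho\geq1/n^2$ for large $n$.

\paragraph{Upper bound on $\rho$.} By Lemma~\ref{lem:layer}, with $\nu=n^{-1/(n-1)}$,
\[
\rho\leq K(0)\leq\frac1{\underline f}\int_0^1\min\Big\{\frac1n,u^{n-1}\Big\}du=\frac1{\underline fn}\Big(\frac\nu n+1-\nu\Big)\leq c_2\,\frac{\ln n}{n^2}.
\]

\paragraph{Lower bound on $S$.} Consider the first $\lceil n/2\rceil$ partners. Let $\mathcal E$ be the event that at least two of them have $F(\theta_j)\geq1-1/n$ and at least $n/8$ of them have $F(\theta_j)\leq\frac12$. The probability of $\mathcal E$ converges to $1-\frac32e^{-1/2}>\frac1{20}$.

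On $\mathcal E$, the buyer's price satisfies $F(\ell(\theta_{(2)},\theta_{(1)}))\geq F(\theta_{(2)})\geq1-1/n$. Every partner with $F(\theta_j)\leq\frac12$ sells at a price that satisfies
\[
F\big(\ell(\theta_j,\theta_{(1)})\big)\leq\Big(2^{1-n}+\frac1n\Big)^{1/(n-1)}\leq\Big(\frac2n\Big)^{1/(n-1)}=1-(1+o(1))\frac{\ln n}{n}.
\]
For large $n$, the two prices differ by at least $\ln n/(2\overline fn)$. Hence $S\geq\ln n/(16\overline fn)$ on $\mathcal E$. It follows that, conditional on any values of the last $\lfloor n/2\rfloor$ partners, the expectation of $S$ is at least $c_1\ln n/n$. By symmetry, $\E_\theta S\geq c_1\ln n/n\geq\rho(\theta)$ for every $\theta$ and large $n$.

\paragraph{Condition \eqref{border}.} Let $a$ be the probability of $A$ under $F$, and let $a_0:=\min\{\frac12,\frac{c_1}{2c_2}\}$.

Suppose first that $a\leq a_0$. The left side of \eqref{border} is at most $c_2a\ln n/n$. Counting only the last $\lfloor n/2\rfloor$ partners, the right side is at least
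\[
c_1\frac{\ln n}{n}\Big(1-(1-a)^{\lfloor n/2\rfloor}\Big)\geq\frac{c_1}2\,\frac{\ln n}{n}\,\min\big\{1,\ a\lfloor n/2\rfloor\big\}.
\]
So \eqref{border} holds once $\lfloor n/2\rfloor\geq2c_2/c_1$.

Suppose next that $a>a_0$. Since $\E S=n\,\E\rho(\theta_i)$, condition \eqref{border} is equivalent to
\[
\E\big[S\,\one(\theta_i\notin A\text{ for all }i)\big]\leq n\int_{[0,1]\setminus A}\rho\,dF.
\]
The left side is at most $(1-a)^n\leq(1-a)(1-a_0)^{n-1}$, and the right side is at least $(1-a)/n$. The inequality therefore holds for large $n$.

By Steps 1 and 2, the mechanism is efficient, veto-proof and balanced.\qed

\end{document}
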